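\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{{\hfill $\Box$}}
\newcommand{\proof}{\noindent{\bf Proof }}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\EE{{\mathbb E}}
\def\Ent{{\rm Ent}}
\def\cU{{\cal U}}
\def\cM{{\cal M}}
\def\cS{{\cal S}}

\begin{document}

\title{\bf Spontaneous breaking of translation invariance in the non-commutative $\phi^4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the weakly coupled $\phi^{\star4}$ model with an ultraviolet cutoff has an ordered phase which breaks translation invariance, as conjectured by Gubser and Sondhi. This holds in infinite volume and at fixed $\theta$ when space has at least three commutative directions besides the Moyal ones. In every dimension $d\ge3$ we also determine the large $N$ phase diagram of the non-commutative lattice model, including its triple point and its stripes.
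\end{abstract}

\section{Introduction and motivation}

Field theory on the Moyal space appears in limits of string theory and in the physics of strong magnetic fields. Its most characteristic feature is the \emph{UV/IR mixing} \cite{MRS}: short-distance fluctuations running in non-planar graphs \cite{Filk} produce a self-energy which is large at small external momentum.

Much mathematical work has treated this effect as an obstacle to renormalization. Grosse and Wulkenhaar removed it with a harmonic potential \cite{GW}, and their model has been constructed in two dimensions \cite{Wang,SWW}. That potential breaks translation invariance explicitly. Gurau, Magnen, Rivasseau and Tanasa \cite{GMRT} kept the symmetry. They observed that the non-planar tadpole has a favourable sign, put it into the propagator as a term $a/(\theta^2p^2)$, and organized the analysis around the new denominator.

The mixing should also have a physical consequence. In 2000 Gubser and Sondhi \cite{GS} conjectured that for large $\theta$ the ordered phase of the cutoff $\phi^{\star4}$ model is modulated in space, so that translation invariance is \emph{spontaneously} broken. Their argument is a Hartree approximation in the spirit of Brazovskii \cite{Bra}. Support came from renormalization group \cite{CW}, variational \cite{CZ} and matrix model \cite{Ste} approximations, and from simulations \cite{AC,BHN,MBP}. In particular Bietenholz, Hofheinz and Nishimura \cite{BHN} simulated the three-dimensional lattice model on $N^3$ sites. They found a disordered, a uniform and a striped phase, and observed that the diagram stabilizes in the variables $N^2\lambda$ and $N^2m^2$. To our knowledge neither the conjecture nor this diagram has been proved in any dimension.

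There are two difficulties. First, the classical action is minimized by constant fields, so the modulation has to be created by fluctuations. Second, the interaction is non-local, so that correlation inequalities and reflection positivity are not available in the Moyal directions.

In this paper we use the idea of \cite{GMRT} in the ordered regime and outside perturbation theory. Once the non-planar tadpole is included, the denominator of the propagator is smallest at a non-zero momentum. We prove that at weak coupling the slow modes nearly minimize the action built on this denominator. The error per unit volume is small \emph{uniformly in the volume and in $\theta$}. Two results follow.
\begin{itemize}
\item With at least three commutative directions, the conjectured symmetry breaking occurs in infinite volume, for every small $\lambda$ and every $\theta\ge{\rm const}\,\lambda^{-1/2}$.
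\item In every dimension $d\ge3$, the lattice model has a limiting phase diagram in the variables of \cite{BHN}, which we determine. This includes the transition between uniform and modulated order, which was out of reach of the method of \cite{GS} in $d=4$.
\end{itemize}
The cutoff is never removed. In $d=3$ and $d=4$ we obtain symmetry breaking only in the lattice limit, where $\theta$ grows with the volume. At fixed $\theta$ those two dimensions remain open.

Our main estimate is close in spirit to the variational method of Barashkov and Gubinelli \cite{BG}. It rests on Talagrand's transport inequality \cite{Tal}, which Augeri \cite{Aug} has used to justify mean-field approximations. Long-range order is then extracted with the infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS}.

The paper is organized as follows. Section \ref{model} defines the model and ends with the two theorems. Section \ref{slices} separates slow and fast modes and proves the main estimate. Section \ref{breaking} proves the symmetry breaking and Section \ref{diagram} derives the phase diagram. Appendix \ref{examples} gives explicit values in three and four dimensions.

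\section{Model and Main Results}\label{model}

\subsection{The $\phi^{\star4}$ model}

Space has $D\ge0$ commutative and $2n\ge2$ non-commutative directions, with $d=D+2n\ge3$. We write $x=(x',x'')$ and $p=(p',p'')$ accordingly. Let $J$ be the $d\times d$ matrix which vanishes on $\RR^D$ and is the standard symplectic matrix on $\RR^{2n}$. Plane waves $e_p=e^{\imath p\cdot x}$ multiply as
\begin{equation}\label{star}
e_p\star e_q=e^{-\frac\imath2\theta\,p\cdot Jq}\,e_{p+q}.
\end{equation}
We measure lengths in units of the cutoff and work on a periodic box $X$ of side $L$ and volume $V=L^d$. We consider two regularizations. Each is specified by a momentum zone $\cal Z$ and a dispersion relation $\varepsilon$.

\medskip\noindent{\it The Moyal model.} Here $X=\ZZ_L^D\times(\RR/L\ZZ)^{2n}$ with $L$ even, and $\theta>0$ is arbitrary. We take ${\cal Z}=(-\pi,\pi]^D\times\{|p''|<\pi\}$ and
\begin{equation}
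\varepsilon(p)=\varepsilon'(p')+\omega(p''),\qquad \varepsilon'(p')=\sum_{i\le D}2(1-\cos p_i).
\end{equation}
The function $\omega$ is continuous and even, with $\omega(p'')\ge|p''|^2$ everywhere and $\omega(p'')\le C|p''|^2$ near $0$. The choice $\omega=|p''|^2$ is a sharp cutoff. Letting $\omega$ blow up at $|p''|=\pi$ gives a smooth one.

\medskip\noindent{\it The lattice model} \cite{AMNS,BHN}. Here $X=\ZZ_N^d$ with $L=N$ odd, ${\cal Z}=(-\pi,\pi]^d$, $\varepsilon(p)=\sum_{i\le d}2(1-\cos p_i)$, and $\theta=N/\pi$. This value of $\theta$ makes (\ref{star}) well defined for momenta modulo $2\pi$. For $D=n=1$ this is the model simulated in \cite{BHN}.

\medskip
In both cases $\varepsilon(p)\ge c|p|^2$ on $\cal Z$. A field is a real function $\phi=\sum_{p\in\Omega}\hat\phi(p)e_p$, where $\Omega={\cal Z}\cap\frac{2\pi}L\ZZ^d$. The average over $X$ is denoted by $\tau$. It is a trace for the $\star$-product, and all products inside $\tau$ are $\star$-products. Thus $\tau(\phi^2)=\sum_p|\hat\phi(p)|^2$ and $\tau(\phi^4)\ge\tau(\phi^2)^2$. The action is
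\begin{equation}\label{action}
S[\phi]=V\Big[\frac12\sum_{p\in\Omega}(\varepsilon(p)+m^2)|\hat\phi(p)|^2+\frac\lambda4\,\tau(\phi^4)\Big],\qquad\lambda>0.
\end{equation}
We write $\nu_L$ for the probability measure proportional to $e^{-S}d\phi$, and $\langle\cdot\rangle$ for its expectation. It is invariant under the translations of $X$.

\subsection{Planar and non-planar tadpoles}

Define
\begin{equation}
G(y)=\int_{\cal Z}\frac{d^dq}{(2\pi)^d}\frac{e^{\imath q\cdot y}}{\varepsilon(q)},\qquad
G_L(y)=\frac1V\sum_{q\in\Omega}\frac{e^{\imath q\cdot y}}{\varepsilon(q)+\lambda}.
\end{equation}
Since $d\ge3$, the function $G$ is continuous, bounded by $G(0)$, and tends to $0$ at infinity. In the lattice model $G$ and $G_L$ are Green's functions of random walks, so they are positive on $\ZZ^d$.

\begin{lemma}\label{green}
Fix $c_0>0$. As $\lambda\to0$, uniformly over $L\sqrt\lambda\ge c_0$,
$$\sup_{|y|_\infty\le L/2}|G_L(y)-G(y)|\to0 .$$
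\end{lemma}
\proof The momenta $|q|\le\delta$ contribute at most $C\delta^{d-2}$ to $G$, and at most $(\lambda V)^{-1}+C\delta^{d-2}$ to $G_L$. Moreover $\lambda V\ge c_0^2L^{d-2}\to\infty$. Away from $0$ the function $1/\varepsilon$ is bounded and Riemann integrable. Hence there is a smooth $f$, compactly supported in the interior of $\cal Z$, for which $\int|1/\varepsilon-f|$ and $\limsup V^{-1}\sum_q|(\varepsilon+\lambda)^{-1}-f|$ are as small as we wish. For such an $f$, Poisson summation gives
$$V^{-1}\sum_qf(q)e^{\imath q\cdot y}=\sum_{j\in\ZZ^d}\check f(y+Lj)=\check f(y)+O(1/L),$$
uniformly for $|y|_\infty\le L/2$. \qed

\medskip
Let $Z$ be the centred Gaussian field with $\EE|\hat Z(q)|^2=[V(\varepsilon(q)+\lambda)]^{-1}$. By (\ref{star}), $e_q\star e_p\star e_{-q}=e^{-\imath\theta q\cdot Jp}e_p$. For a deterministic field $u$ this gives
\begin{equation}\label{tadpoles}
\EE\,\tau(Z^2u^2)=G_L(0)\,\tau(u^2),\qquad
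\EE\,\tau(ZuZu)=\sum_pG_L(\theta Jp)\,|\hat u(p)|^2 .
\end{equation}
These are the planar and the non-planar tadpole. They occur four times and twice respectively in $\tau((Z+u)^4)$.

\subsection{UV/IR mixing and the dressed action}

We parametrize the bare mass by
\begin{equation}
m^2=-\lambda\,(2G(0)+r),
\end{equation}
so that $r=0$ is the critical point of the planar theory to first order. Following \cite{GMRT}, we include the tadpoles in the quadratic part of the action. After division by $\lambda V$ this gives
\begin{align}
F_L(u)&=\frac12\sum_{p\in\Omega}\sigma_L(p)|\hat u(p)|^2+\frac14\tau(u^4),\label{FL}\\
\sigma_L(p)&=\frac{\varepsilon(p)+m^2}\lambda+2G_L(0)+G_L(\theta Jp).\nonumber
\end{align}
In the limit of Lemma \ref{green}, and for $|\theta Jp|_\infty\le L/2$, the denominator $\sigma_L$ is uniformly close to
\begin{equation}\label{sigma}
\sigma(p)=\frac{\varepsilon(p)}\lambda+G(\theta Jp)-r .
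\end{equation}
On the lattice with $d=2n=4$, the middle term behaves as $1/(4\pi^2\theta^2p^2)$ for large $\theta|p|$. This is the term of \cite{GMRT}. When $\theta^2\lambda$ is large it moves the minimum of $\sigma$ away from $p=0$.

\subsection{The ordered phases}

Call a state \emph{clustering} if its truncated two-point function tends to $0$ at large separation. The main result is the following.

\begin{theorem}[Main Result]\label{main}
Consider the Moyal model with $D\ge3$. For all $0<r_1<r_2$ there are $\lambda_0,\Theta,c>0$ with the following property. Let
$$\lambda\le\lambda_0,\qquad\theta\ge\Theta\lambda^{-1/2},\qquad r_1\le r\le r_2 .$$
Then as $L\to\infty$ the measures $\nu_L$ are tight on $C(\ZZ^D\times\RR^{2n})$. Every limit point $\nu$ satisfies
\begin{equation}\label{lro}
\lim_{|x'|\to\infty}\langle\phi(0)\phi(x',x'')\rangle_\nu=\int e^{\imath p''\cdot x''}\rho(dp''),
\end{equation}
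where $\rho$ is a finite positive measure with $\rho\big(\{c/\theta\le|p''|\le\sqrt\lambda/c\}\big)\ge c$.

Translation invariance is therefore spontaneously broken. The state $\nu$ is not a mixture of translation-invariant clustering states. Among its $\ZZ^D$-ergodic components, a set of positive probability has a non-constant one-point function $\langle\phi(x)\rangle=\Phi(x'')$.
\end{theorem}

For the lattice model put $g=N^2\lambda$. On the unit torus $\TT^d$, with the ordinary product, define
\begin{equation}\label{F}
F(u)=\frac12\sum_{k\in\ZZ^d}\Big(\frac{4\pi^2|k|^2}g+G(2Jk)-r\Big)|\hat u(k)|^2+\frac14\int_{\TT^d}u^4 .
\end{equation}
This functional is of Ohta--Kawasaki type \cite{OK}. Let $\cM$ be its set of minimizers, and set
\begin{equation}\label{rc}
r_c(g)=\min_{k\in\ZZ^d}\Big(\frac{4\pi^2|k|^2}g+G(2Jk)\Big),\qquad
g_*=\min_{Jk\ne0}\frac{4\pi^2|k|^2}{G(0)-G(2Jk)} .
\end{equation}
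Then $r_c(g)=G(0)$ for $g\le g_*$, and $r_c(g)<G(0)$ for $g>g_*$.

\begin{theorem}[Phase diagram]\label{phases}
Consider the lattice model with $d\ge3$, and let $N\to\infty$ at fixed $g$ and $r$. Every limit point of the joint law of the amplitudes $\hat\phi(2\pi k/N)$, $k\in\ZZ^d$, is carried by $\cM$. There is a continuous non-decreasing function $g_c:[G(0),\infty)\to[g_*,\infty)$, with $g_c(G(0))=g_*$, such that:
\begin{enumerate}
\item[(i)] {\rm Disorder.} If $r\le r_c(g)$, then $\cM=\{0\}$.
\item[(ii)] {\rm Uniform order.} If $r>G(0)$ and $g<g_c(r)$, then $\cM=\{\pm\sqrt{r-G(0)}\}$.
\item[(iii)] {\rm Modulated order.} If $r_c(g)<r\le G(0)$, or if $r>G(0)$ and $g>g_c(r)$, then no element of $\cM$ is constant.
\item[(iv)] {\rm Transitions.} The transition at $r=r_c(g)$ is continuous. The transition at $g=g_c(r)$, $r>G(0)$, is of first order: there $\cM$ contains both constant and non-constant fields.
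\item[(v)] {\rm Stripes.} Let $g>g_*$ lie outside an exceptional set which is finite in every bounded interval. If $t=r-r_c(g)>0$ is small enough, every $u\in\cM$ is a function of the single variable $k\cdot x$, for some $k$ attaining $r_c(g)$. Moreover $u=\sqrt{4t/3}\,\cos(2\pi k\cdot x+\alpha)+o(\sqrt t)$ in $L^2$, for some phase $\alpha$.
\end{enumerate}
The three phases meet at $N^2\lambda=g_*$, $N^2m^2=-3G(0)g_*$.
\end{theorem}

The next section proves the estimate on which both theorems depend.

\section{Slices and the main estimate}\label{slices}

The denominator (\ref{sigma}) is of order one for $|p|\lesssim\sqrt\lambda$ and large beyond. Two slices will be enough. Put $\kappa=\lambda^{-1/(4d)}$ and call \emph{slow} the momenta in
\begin{equation}
B=\{p\in\Omega:\ |p|_\infty\le\kappa\sqrt\lambda\}.
\end{equation}
The other momenta are \emph{fast}. We write $\phi=\phi_<+\phi_>$ for the corresponding decomposition, and we set
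$$\|u\|_*^2=\sum_p\big(1+\varepsilon(p)/\lambda\big)|\hat u(p)|^2 .$$

\begin{lemma}\label{key}
Fix $c_0,R>0$. In either model let $\lambda$ be small, $L\sqrt\lambda\ge c_0$ and $|r|\le R$. One can construct on one probability space a field $\phi$ of law $\nu_L$ and a field $u$ such that $\hat u(p)=\hat\phi(p)$ for all $p\in B$, and
\begin{gather}
\EE\,F_L(u)\le\min F_L+C\lambda^{1/(8d)},\label{nearmin}\\
\EE\|u\|_*^2+\EE\,\tau(u^4)+\EE\,\tau(\phi^4)\le C.\label{apriori}
\end{gather}
The constant $C$ and the smallness condition on $\lambda$ depend neither on $L$ nor on $\theta$.
\end{lemma}

\proof For a random element $A$ of the $\star$-algebra put $\|A\|_q=(\EE\,\tau|A|^q)^{1/q}$. These are non-commutative $L^q$ norms for a normalized trace, so they satisfy H\"older's inequality \cite{FK}. Translations act on them isometrically.

\medskip\noindent{\it Step 1: Gaussian bounds.} Put $\beta=\lambda V$. The law $\gamma$ of $Z$ is proportional to $e^{-\beta\|\phi\|_*^2/2}d\phi$. Since $L\sqrt\lambda\ge c_0$ and $d\ge3$,
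\begin{equation}
\eta:=\frac{|B|}\beta\le C\kappa^d\lambda^{d/2-1}\le C\lambda^{1/4}.
\end{equation}
We have $\EE\|Z_<\|_*^2=\eta$, and hence $\EE\,\tau(Z_<^2)\le\eta$. Write $Y=Z_>$.

The Moyal phases have modulus one, so Wick's theorem gives $\|A\|_{2j}^{2j}\le(2j-1)!!\,\|A\|_2^{2j}$ for $A=Z$, $Y$ or $Z_<$. Also $\|Z\|_2^2=G_L(0)\le C$ by Lemma \ref{green}. Therefore
\begin{equation}\label{gauss}
\|Z\|_8+\|Y\|_8\le C,\qquad\|Z_<\|_4\le C\eta^{1/2}.
\end{equation}

\medskip\noindent{\it Step 2: upper bound on the free energy.} We have $\nu_L\propto e^{-\beta\cU}\gamma$, where
$$\cU(\phi)=\tfrac12\big(m^2/\lambda-1\big)\tau(\phi^2)+\tfrac14\tau(\phi^4).$$
By the Gibbs variational principle, $\nu_L$ minimizes $\int\cU\,d\mu+\beta^{-1}\Ent(\mu|\gamma)$ over all probability measures $\mu$, where $\Ent$ is the relative entropy.

Take for $\mu$ the law of $Z+h$, with $h$ a deterministic field. Its relative entropy is $\beta\|h\|_*^2/2$. By (\ref{tadpoles}) the functional then equals $\EE\,\cU(Z)+F_L(h)$. Hence
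\begin{equation}\label{upper}
\langle\cU\rangle+\beta^{-1}\Ent(\nu_L|\gamma)\le\EE\,\cU(Z)+\min F_L .
\end{equation}
The right side is at most $C$, and $\cU\ge\frac18\tau(\phi^4)-C$. So $\langle\tau(\phi^4)\rangle\le C$ and $\beta^{-1}\Ent(\nu_L|\gamma)\le C$.

\medskip\noindent{\it Step 3: the coupling.} We use Talagrand's inequality \cite{Tal} in its triangular form. Let $\gamma_0$ be the standard Gaussian measure on $\RR^M$, and let $\mu$ have a positive density. Then there is a map $T$ which sends $\gamma_0$ to $\mu$, whose component $T_i$ depends only on $z_1,\dots,z_i$, and which satisfies
$$\tfrac12\int|T(z)-z|^2d\gamma_0\le\Ent(\mu|\gamma_0).$$
This follows by applying the one-dimensional inequality to the successive conditional laws and summing with the chain rule for entropy.

We take as coordinates the normalized real and imaginary parts of the Fourier amplitudes, and we \emph{list the slow ones first}. This gives $\phi=T(Z)$ of law $\nu_L$ with
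$$\tfrac12\EE\|\phi-Z\|_*^2\le\beta^{-1}\Ent(\nu_L|\gamma).$$
Moreover $\phi_<$ is a function of $Z_<$, so that $\phi_<$ is independent of $Y$.

Define $u=\phi-Y=(\phi-Z)+Z_<$. Then $u_<=\phi_<$, and
\begin{equation}\label{entropy}
\tfrac12\EE\|u\|_*^2\le\beta^{-1}\Ent(\nu_L|\gamma)+C\eta^{1/2}.
\end{equation}
Together with $\|u\|_4\le\|\phi\|_4+\|Y\|_4$, this proves (\ref{apriori}).

\medskip\noindent{\it Step 4: smoothing.} Let $v$ be the Fej\'er mean of $u$:
$$\hat v(p)=\chi(p)\hat u(p),\qquad\chi(p)=\prod_{i=1}^d\Big(1-\frac{|p_i|}{\kappa\sqrt\lambda}\Big)_+ .$$
The function $\chi$ is positive definite on the dual group of $X$, and $\chi(0)=1$. So $v$ is an average of translates of $u$, and $\|v\|_4\le\|u\|_4\le C$. Since $\chi$ vanishes outside $B$, the field $v$ is a function of $\phi_<$. In particular it is independent of $Y$.

We have $(1-\chi(p))^2\le C\kappa^{-2}\varepsilon(p)/\lambda$. Using this, and then interpolating between $L^2$ and $L^4$, we get
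\begin{equation}\label{smooth}
\|u-v\|_2\le C\kappa^{-1},\qquad\|u-v\|_{8/3}\le C\kappa^{-1/2}.
\end{equation}

\medskip\noindent{\it Step 5: the mixed terms.} Expand $\tau(\phi^4)=\tau((Y+u)^4)$ into words in $Y$ and $u$. We keep $\tau(Y^4)$ and $\tau(u^4)$ as they are. In the fourteen other words we replace $u$ by $v$, one factor at a time.

Each error term contains one factor $u-v$, one factor $Y$, and two further factors among $Y,u,v$. Apply H\"older's inequality with $\frac38+\frac18+\frac14+\frac14=1$. By (\ref{gauss}) and (\ref{smooth}), each error term has expectation $O(\kappa^{-1/2})$.

The words in $Y$ and $v$ can now be computed exactly, by independence. Those which are odd in $Y$ have expectation zero. The even ones are given by (\ref{tadpoles}), with the slow momenta removed from the sum defining $G_L$. Restoring these momenta costs $O(\eta)$. Replacing $\hat v$ by $\hat u$ in the resulting bounded quadratic form costs $O(\kappa^{-1})$.

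For the quadratic term of $\cU$ we have $\EE\,\tau(Yu)=\EE\,\tau(Y(u-v))=O(\kappa^{-1})$. By (\ref{gauss}), $\EE\,\cU(Y)=\EE\,\cU(Z)+O(\eta^{1/2})$. Since $\eta^{1/2}\le C\kappa^{-1/2}$, we conclude that
\begin{equation}
\langle\cU\rangle=\EE\,\cU(Z)+\EE\,\cU(u)+\frac12\EE\sum_p\big(2G_L(0)+G_L(\theta Jp)\big)|\hat u(p)|^2+O(\kappa^{-1/2}).
\end{equation}
Adding (\ref{entropy}) gives
$$\langle\cU\rangle+\beta^{-1}\Ent(\nu_L|\gamma)\ge\EE\,\cU(Z)+\EE\,F_L(u)-C\kappa^{-1/2}.$$
Comparison with (\ref{upper}) proves (\ref{nearmin}). \qed

\medskip
The only oscillating factor which had to be computed is the tadpole. All the others were absorbed by H\"older's inequality, and this is why the bound is uniform in $\theta$.

\section{Symmetry breaking}\label{breaking}

In this section we prove Theorem \ref{main}. Constants may depend on $r_1$ and $r_2$.

\subsection{Condensation at non-zero momentum}\label{condensation}

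Let $0<\delta\le1$, to be fixed below, and take $L\ge\max(2\pi\theta,\lambda^{-1/2})$. By Lemma \ref{green}, for $\lambda$ small we have $|\sigma_L-\sigma|\le\delta$ on $\Omega$.

We first bound $\min F_L$ from above. Choose a real $2\pi$-periodic trigonometric polynomial $f$ with zero mean, such that the mean of $(f^2-1)^2$ is at most $\delta$. A Fej\'er mean of the square wave will do. Choose $y_0$ such that $|G(y)|\le\delta$ for $|y|\ge y_0$. For $L$ large there is a momentum $p\in\Omega$ with $p'=0$ and $y_0\le\theta|p|\le2y_0$.

Consider the trial field $h=\sqrt r\,f(p\cdot x)$. Its harmonics $jp$ are finitely many, and all have $j\ne0$. If $\Theta$ is large they belong to $\Omega$ and satisfy
$$\varepsilon(jp)/\lambda\le Cj^2y_0^2/\Theta^2\le\delta .$$
The $\star$-product of functions of $p\cdot x$ is the ordinary product. Writing $\overline{(\cdot)}$ for the mean over a period, we get
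\begin{equation}\label{trial}
\min F_L\le F_L(h)\le\frac{r^2}4\Big(\overline{(f^2-1)^2}-1\Big)+C\delta\le-\frac{r^2}4+C\delta .
\end{equation}

We now bound $F_L$ from below. Let
\begin{equation}
W=\{p\in{\cal Z}:\ \varepsilon(p)/\lambda+G(\theta Jp)\le G(0)/2\}.
\end{equation}
This set is compact. On it $|p|\le C\sqrt\lambda$, because $|G|\le G(0)$. On it also $|p''|\ge c/\theta$, because $G$ is continuous at $0$. In particular $W\cap\Omega\subset B$ for $\lambda$ small.

Outside $W$ we have $\sigma\ge G(0)/2-r$, and on $W$ we have $\sigma\ge-G(0)-r$. Put $a=\tau(u^2)$ and $w=\sum_{p\in W}|\hat u(p)|^2$. Since $\tau(u^4)\ge a^2$,
\begin{align*}
F_L(u)&\ge-\tfrac12\big(r-\tfrac12G(0)\big)a+\tfrac14a^2-\tfrac34G(0)\,w-\tfrac12\delta a\\
&\ge-\tfrac14\big(r-\tfrac12G(0)\big)_+^2-\tfrac34G(0)\,w-\tfrac12\delta a .
\end{align*}
Apply this to the field $u$ of Lemma \ref{key} and compare with (\ref{trial}). The result is
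$$3G(0)\,\EE w\ge r\min\big(r,\tfrac12G(0)\big)-C\delta-C\lambda^{1/(8d)} .$$
We fix $\delta$ small, then $\Theta$ large and $\lambda_0$ small. Since $\hat u=\hat\phi$ on $B$, there is $c_1>0$ such that, for all large $L$,
\begin{equation}\label{mass}
\sum_{p\in W}\langle|\hat\phi(p)|^2\rangle\ge c_1 .
\end{equation}
Up to this point we have used only $d\ge3$.

\subsection{The infinite volume limit}

We need a moment bound for the ordinary powers of the field. For $x\in X$ the formula
$$E_x(e_p)=e^{\imath p\cdot x-\theta|p''|^2/4}$$
defines a state on the $\star$-algebra. It is the expectation in the coherent state centred at $x''$, evaluated at the site $x'$. The average of $E_x$ over $x$ is $\tau$.

Put $\tilde\phi(x)=E_x(\phi)$. Two applications of the Cauchy--Schwarz inequality give $\tilde\phi(x)^4\le E_x(\phi^{\star4})$. By translation invariance and (\ref{apriori}), it follows that $\langle\tilde\phi(x)^4\rangle\le C$.

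The field $\phi$ is the convolution of $\tilde\phi$, in the variable $x''$, with a Schwartz function whose Fourier transform equals $e^{\theta|p''|^2/4}$ for $|p''|\le\pi$. So $\phi(x)$ and all its $x''$-derivatives have fourth moments bounded uniformly in $L$, at fixed $\theta$. By the Sobolev embedding the measures $\nu_L$ are tight. The same bound shows that two-point functions converge whenever the measures do.

Let $\nu$ be a limit point. It is invariant under $\ZZ^D\times\RR^{2n}$. The measures
$$\cS_L=\sum_p\langle|\hat\phi(p)|^2\rangle\,\delta_p$$
have bounded mass and a common compact support. They therefore converge weakly, along the same subsequence, to the measure $\cS$ defined by $\langle\phi(0)\phi(x)\rangle_\nu=\int e^{\imath p\cdot x}\cS(dp)$. Since $W$ is closed, (\ref{mass}) gives $\cS(W)\ge c_1$.

\subsection{Long-range order}

Regard each function $\phi(x',\cdot)$ as one spin $\phi_{x'}$, with values in a finite-dimensional subspace of $L^2((\RR/L\ZZ)^{2n})$. The $\star$-product is local in $x'$. The action therefore has the form
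$$\frac12\sum_{|x'-y'|=1}\|\phi_{x'}-\phi_{y'}\|^2+\sum_{x'}S_0(\phi_{x'}),$$
where the first sum runs over unordered pairs and $S_0$ grows quartically.

The infrared bound \cite{FSS} applies to every such system on an even torus, whatever the number of components and whatever $S_0$. It states that the covariance, on test functions with zero sum over $x'$, is bounded by the inverse of minus the lattice Laplacian. In our normalization this reads
\begin{equation}
\langle|\hat\phi(p)|^2\rangle\le\frac1{V\varepsilon'(p')}\qquad(p'\ne0).
\end{equation}

So on the open set $\{p'\ne0\}$ the measure $\cS$ has a density bounded by $(2\pi)^{-d}/\varepsilon'(p')$. This bound is integrable because $D\ge3$. Let $\rho$ be the restriction of $\cS$ to $\{p'=0\}$. The Riemann--Lebesgue lemma gives (\ref{lro}). Moreover
\begin{equation}
\rho(W\cap\{p'=0\})\ge c_1-\int_{|p|\le C\sqrt\lambda}\frac{d^dp}{(2\pi)^d\,\varepsilon'(p')}\ge c_1-C\lambda^{(d-2)/2}\ge\frac{c_1}2,
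\end{equation}
after decreasing $\lambda_0$. This is the required bound on $\rho$.

The right side $\Gamma(x'')$ of (\ref{lro}) is therefore not constant. For a mixture of translation-invariant clustering states it would be constant, by dominated convergence. Finally, by the mean ergodic theorem, the averages of $\phi(x',x'')$ over large boxes of $\ZZ^D$ converge in $L^2(\nu)$ to a field $\Phi(x'')$. This field is the one-point function of the ergodic component, and its covariance is $\Gamma$. Hence
$$\langle(\Phi(x'')-\Phi(0))^2\rangle_\nu=2\big(\Gamma(0)-\Gamma(x'')\big)>0$$
for some $x''$. Theorem \ref{main} is proved. \qed

\section{Phase diagram of the lattice model}\label{diagram}

In this section we prove Theorem \ref{phases}. We label the momenta $p=2\pi k/N$ by integer vectors $k$, so that $\theta Jp=2Jk$.

\subsection{The limit $N\to\infty$}

Lemma \ref{key} applies with $c_0=\sqrt g$. Let $u_N$ be the field it provides, viewed through its amplitudes as an element of $\ell^2(\ZZ^d)=L^2(\TT^d)$. By (\ref{apriori}), $\EE\sum_k(1+|k|^2)|\hat u_N(k)|^2\le C$, so the laws of the $u_N$ are tight. By Skorokhod's theorem we may assume that, along a subsequence, $u_N\to u$ almost surely in $L^2$.

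We claim that $\liminf F_N(u_N)\ge F(u)$ almost surely. The symbols $\sigma_N$ are uniformly bounded below, and by Lemma \ref{green} they converge pointwise to the symbol in (\ref{F}). Fatou's lemma and $L^2$ convergence then handle the quadratic part.

For the quartic part let $P_M$ be the Fej\'er mean of fixed order $M$. As in Step 4 above, $\tau(u_N^4)\ge\tau((P_Mu_N)^4)$. The right side involves finitely many modes, and their Moyal phases $e^{-2\pi\imath k\cdot Jl/N}$ tend to $1$. It therefore converges to $\int(P_Mu)^4$. Letting $M\to\infty$ proves the claim.

Conversely, $F_N(h)\to F(h)$ for every trigonometric polynomial $h$, and these are dense in $H^1\cap L^4$. Hence $\limsup\min F_N\le\inf F$.

The functionals $F_N$ are uniformly bounded below. So (\ref{nearmin}) and Fatou's lemma give $\EE F(u)\le\inf F$, that is, $u\in\cM$ almost surely. Every fixed $k$ is slow for $N$ large, and then $\hat\phi(2\pi k/N)=\hat u_N(k)$. This proves the first assertion of the theorem.

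\subsection{The three phases}

Put $t=r-r_c(g)$. Then $F(u)\ge-\frac t2\int u^2+\frac14(\int u^2)^2$. This proves (i). It also shows that minimizers satisfy $\int u^2\le2t$ when $t>0$, which is the continuity in (iv).

If $t>0$ and $r_c(g)$ is attained at some $k\ne0$, then
\begin{equation}\label{cosine}
F\big(\sqrt{4t/3}\,\cos2\pi k\cdot x\big)=-t^2/6 .
\end{equation}
For $r\le G(0)$ the constants have $F\ge0$. This proves the first case of (iii).

Now let $s=r-G(0)>0$. Define the bounded non-negative quadratic form
$$b(\psi)=\sum_k\big(G(0)-G(2Jk)\big)|\hat\psi(k)|^2 .$$
The best constants are $\pm\sqrt s$, with $F=-s^2/4$. For $u=\sqrt s\,\psi$ we have
\begin{equation}\label{bracket}
F(u)+\frac{s^2}4=\frac s2\Big[\frac1g\int|\nabla\psi|^2-b(\psi)+\frac s2\int(\psi^2-1)^2\Big].
\end{equation}
For $s\ge0$ define
\begin{equation}
\frac1{g_c(r)}=\sup_{\psi\ {\rm non\ constant}}\frac{b(\psi)-\frac s2\int(\psi^2-1)^2}{\int|\nabla\psi|^2}.
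\end{equation}
At $s=0$ this equals $1/g_*$. It is positive for every $s$, as one sees by taking for $\psi$ a smoothed square wave in a non-commutative direction. As a supremum of non-increasing affine functions of $s$, it is convex, non-increasing and lower semicontinuous. It is therefore continuous on $[0,\infty)$.

If $g<g_c(r)$, the bracket in (\ref{bracket}) is positive for all non-constant $\psi$. If $g>g_c(r)$, it is negative for some $\psi$. This proves (ii) and the rest of (iii).

It remains to treat $g=g_c(r)$. There the bracket is non-negative, so the constants $\pm\sqrt s$ are minimizers. Take $g_j\downarrow g$ and minimizers $\sqrt s\,\psi_j$ for the couplings $g_j$. Their brackets are negative, so the $\psi_j$ are non-constant and bounded in $H^1\cap L^4$. A subsequence converges, in $L^2$ and almost everywhere, to some $\psi$. By Fatou's lemma $\sqrt s\,\psi$ is a minimizer for $g$.

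Suppose that $\psi$ is constant, say $\psi=1$. Put $w_j=(\psi_j-1)/\|\psi_j-1\|_{L^2}$. Since $b$ does not see constants,
$$\frac1{g_j}\int|\nabla w_j|^2-b(w_j)+\frac s2\int w_j^2(\psi_j+1)^2\le0 .$$
So the $w_j$ are bounded in $H^1$, and a subsequence converges in $L^2$ and almost everywhere to a unit vector. Fatou's lemma gives $r_c(g)-G(0)+2s\le0$. Hence $r_c(g)<G(0)$ and $t\ge3s$. Then (\ref{cosine}) gives $\min F\le-3s^2/2<-s^2/4$, a contradiction. So $\psi$ is not constant, and (iv) is proved.

\subsection{Stripes}

The preference of a quartic term for a single pair of wave vectors is familiar in pattern formation. We need it in the following form.

\begin{lemma}\label{threehalves}
Let $U$ be a non-zero real function on $\TT^d$ with $-\Delta U=EU$ and $E>0$. Then $\int U^4\ge\frac32(\int U^2)^2$. Equality holds only if $U=A\cos(2\pi k\cdot x+\alpha)$.
\end{lemma}
\proof Multiplying the equation by $U^3$ gives $\int|\nabla(U^2)|^2=\frac{4E}3\int U^4$. Every frequency $l$ of $U^2$ satisfies $4\pi^2|l|^2\le4E$. Therefore
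$$\frac{4E}3\int U^4\le4E\Big(\int U^4-\Big(\int U^2\Big)^2\Big),$$
which is the inequality. Equality requires that every non-zero frequency of $U^2$ satisfy $4\pi^2|l|^2=4E$.

The frequencies of $U$ lie on a sphere, and their convex hull is a centrally symmetric polytope. Suppose it is not a segment. Then it has an edge $[k_1,k_2]$, and $k_1+k_2\ne0$. Any two frequencies with sum $k_1+k_2$ lie on this edge, so they are its endpoints. Thus $U^2$ has the non-zero amplitude $2\hat U(k_1)\hat U(k_2)$ at $k_1+k_2$. Since $0<|k_1+k_2|<2|k_1|$, the inequality is strict. \qed

\medskip
Let $g>g_*$, and let $K$ be the finite set of vectors attaining $r_c(g)$. It does not contain $0$. For bounded $g$ only finitely many vectors compete in (\ref{rc}), and two of different lengths can tie for at most one value of $g$. Outside these exceptional values, all elements of $K$ have the same length. We assume this from now on.

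Define
$$Q(U)=\sum_k\big(4\pi^2|k|^2/g+G(2Jk)-r_c(g)\big)|\hat U(k)|^2 .$$
The symbol of $Q$ vanishes on $K$ and is at least $c(1+|k|^2)$ elsewhere. Take $t_j\downarrow0$ and minimizers $u_j=\sqrt{t_j}\,U_j$. By (\ref{cosine}),
\begin{equation}
\frac{F(u_j)}{t_j^2}=\frac{Q(U_j)}{2t_j}-\frac12\int U_j^2+\frac14\int U_j^4\le-\frac16 .
\end{equation}
So the $U_j$ are bounded in $L^4$ and $Q(U_j)\to0$. A subsequence converges in $L^2$ to a function $U$ with frequencies in $K$. This limit satisfies $-\frac12\int U^2+\frac14\int U^4\le-\frac16$. Lemma \ref{threehalves} then forces $U=\sqrt{4/3}\cos(2\pi k\cdot x+\alpha)$ with $k\in K$.

Write $U_j=A_j+R_j$, where $A_j$ carries the frequencies in $\ZZ k$. Then $A_j$ is the average of $U_j$ over the translations which preserve $k\cdot x$ modulo $1$. In particular $A_j\in L^4$ and $\int A_j^3R_j=0$. Moreover $A_j\to U$ and $R_j\to0$ in $L^2$.

Suppose that $R_j\ne0$ along a subsequence, and put $w_j=R_j/\|R_j\|_{L^2}$. The inequality $F(u_j)\le F(\sqrt{t_j}A_j)$ reads
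\begin{equation}
\frac{Q(w_j)}{2t_j}+\frac14\int w_j^2\,\big(6A_j^2+4A_jR_j+R_j^2\big)\le\frac12 .
\end{equation}
The bracket equals $2A_j^2+(2A_j+R_j)^2\ge0$. Hence $Q(w_j)\to0$, and a subsequence of $w_j$ converges in $L^2$ to a unit vector $w$ with frequencies in $K\setminus\{\pm k\}$. Passing to almost everywhere convergent subsequences, Fatou's lemma gives $\frac32\int w^2U^2\le\frac12$.

On the other hand, no two elements of $K\setminus\{\pm k\}$ add up to $\pm2k$, because they all have length $|k|$. So $\int w^2U^2=\frac23$, a contradiction. Thus $R_j=0$ for large $j$.

Every sequence of minimizers with $t_j\downarrow0$ therefore has a subsequence of the form stated in (v). This proves (v) and completes the proof of Theorem \ref{phases}. \qed

\subsection{Larger couplings}

Lemma \ref{key} also covers the rest of the weak coupling region, where $N^2\lambda$ is unbounded. There the uniform phase disappears, although the field still orders.

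\begin{proposition}\label{large}
In the lattice model with $d\ge3$, let $\lambda\to0$ and $N^2\lambda\to\infty$ at fixed $r$. Then $\langle|\hat\phi(2\pi k/N)|^2\rangle\to0$ for every fixed $k$, including $k=0$, while
$$\sum_{p\in B}\langle|\hat\phi(p)|^2\rangle\to\max(r,0).$$
\end{proposition}
\proof Write $r_+=\max(r,0)$. If $r>0$, use the trial field of Section \ref{condensation} with $p=2\pi k_N/N$. Here $k_N$ points in a non-commutative direction, $|k_N|\to\infty$ and $|k_N|^2/(N^2\lambda)\to0$. If $r\le0$, use the trial field $0$. In both cases $\limsup\min F_N\le-r_+^2/4$.

With $a=\tau(u^2)$ we also have
$$F_N(u)+\frac{r_+^2}4\ge\frac12\sum_kG_N(2Jk)|\hat u(k)|^2+\frac14(a-r_+)^2-o(1)\,a .$$
The first two terms on the right are non-negative, so by Lemma \ref{key} their expectations tend to $0$. For fixed $k$ we have $G_N(2Jk)\to G(2Jk)>0$, which gives the first claim. By (\ref{apriori}) the fast modes contribute $O(\kappa^{-2})$ to $\EE a$, which gives the second. \qed

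\section{Conclusions and perspectives}

The non-planar tadpole, which \cite{GMRT} put into the propagator in order to renormalize the theory, also selects its vacuum at weak coupling. The table summarizes what has been proved.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
regime & dimension & result\\ \hline
$\theta$ fixed, infinite volume & $D\ge3$ & broken translation invariance\\ \hline
$\theta$ fixed, any large volume & $d\ge3$ & weight at non-zero momenta, (\ref{mass})\\ \hline
$N\to\infty$, $N^2\lambda$ fixed & $d\ge3$ & three phases, triple point, stripes\\ \hline
$\lambda\to0$, $N^2\lambda\to\infty$ & $d\ge3$ & order without magnetization\\ \hline
\end{tabular}
\end{center}

Several questions remain. To extend Theorem \ref{main} to $D\le2$, one needs a substitute for the infrared bound in the Moyal directions. We have not shown that the profile $\Phi$ of that theorem is periodic. Finally, the transition to stripes is continuous in our lattice limit, as it appears to be in \cite{BHN}. The weak first order transition predicted in \cite{GS} at fixed coupling is smaller than our error terms, and we neither confirm nor exclude it.

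\appendix
\section{Examples}\label{examples}

\subsection{Three dimensions}

Take $D=n=1$, and let $e$ be a unit lattice vector in the non-commutative plane. The Green's function of the cubic lattice has the known values $G(0)\approx0.25273$ and $G(2e)\approx0.04289$ \cite{GB}.

For $|k|^2\ge2$ the ratio defining $g_*$ is at least $8\pi^2/G(0)$. Since $G(2e)<G(0)/2$, the minimum is attained at $k=e$:
\begin{equation}
g_*=\frac{4\pi^2}{G(0)-G(2e)}\approx188.1 .
\end{equation}
The first modulated pattern therefore consists of two stripes parallel to an axis. This is the pattern seen in \cite{BHN} at $N^2\lambda=350$, whereas uniform order is seen there at $N^2\lambda=70$.

The table compares Theorem \ref{phases} with the finite $N$ fits to these simulations quoted in \cite{MBO}. Its second line refers to the branch on which $r_c$ is attained at $k=e$.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
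 & $N\to\infty$ & simulations\\ \hline
disorder/uniform, $m^2=$ & $-0.758\lambda$ & $-0.80\lambda$\\ \hline
disorder/stripes, $m^2=$ & $-0.548\lambda-39.5/N^2$ & $-0.48\lambda-80/N^2$\\ \hline
triple point $(N^2\lambda,N^2m^2)$ & $(188,-143)$ & $(250,-200)$\\ \hline
\end{tabular}
\end{center}
Our error bounds are too crude to estimate the corrections at the values of $N$ used in the simulations.

\subsection{Four dimensions}

Take $D=0$ and $n=2$. Then $G(y)\sim1/(4\pi^2|y|^2)$ at infinity \cite{LL}. For large $g$, minimizing (\ref{rc}) gives $|k|^4\sim g/(64\pi^4)$ and $r_c(g)\sim g^{-1/2}$. In the original variables, the stripes appear at
\begin{equation}
|p|^2\sim\frac{\sqrt\lambda}{2\pi\theta},\qquad m^2+2\lambda G(0)\sim-\frac{\sqrt\lambda}{\pi\theta}.
\end{equation}
These are the leading values found in the Hartree approximation in \cite{GS}. This momentum is also the one at which the denominator of \cite{GMRT}, with $a=\lambda/(4\pi^2)$, is smallest.

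\end{document}
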